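\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\bf Mixed Boundary Value Problems of Semilinear Elliptic PDEs
with Singular Coefficients: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Yang and Zhang on weak solutions of
semilinear elliptic mixed boundary value problems with singular coefficients.
A gauge function that is finite at one point is a strict supersolution almost
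everywhere, and by compactness this alone forces a maximum principle. The
theorem then follows from Kato's inequality, the Fredholm alternative and
Schauder's theorem. No backward stochastic differential equations are needed.
We also make explicit a condition on the monotonicity coefficient which the
original proof uses and without which uniqueness fails.
\end{abstract}

\section{Introduction}

Let $D\subset\mathbb{R}^d$ be a bounded domain with smooth boundary. This paper
is concerned with the semilinear problem
\begin{equation}\label{problem}
\begin{cases}
Lu=-F(x,u) & \text{on } D,\\[2pt]
\dfrac12\dfrac{\partial u}{\partial\gamma}-(\hat B\cdot n)\,u=\Phi
 & \text{on }\partial D,
\end{cases}
\end{equation}
where $n$ is the inward unit normal, $\gamma=An$, and
\[
L=\tfrac12\nabla\cdot(A\nabla)+B\cdot\nabla-\nabla\cdot(\hat B\,\cdot)+Q .
\]
The matrix $A$ is smooth, symmetric and uniformly elliptic. Of the measurable
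coefficients $B$, $\hat B$ and $Q$ we require only that
\begin{equation}\label{coeff}
|B|^2+|\hat B|^2+|Q|\in L^p(D)\quad\text{for some finite } p>d/2 .
\end{equation}
(If $d=1$, it is understood that $p\ge1$, so that the integrals below exist.)
The functions $F$ and $\Phi$ are bounded and measurable. Both the operator and
the boundary condition are interpreted through the form
\[
\cQ(u,\varphi)=\int_D\Big(\tfrac12A\nabla u\cdot\nabla\varphi
-(B\cdot\nabla u)\varphi-u\,\hat B\cdot\nabla\varphi-Qu\varphi\Big)dx
\]
on $H:=W^{1,2}(D)$.

\medskip
The classical theory \cite{GT,T} obtains a maximum principle for $L$ from the
sign condition $Q-\operatorname{div}\hat B\le0$. In the probabilistic theory,
developed for the Neumann problem for $\frac12\Delta+Q$ by Hsu \cite{H}, one
assumes instead that a gauge is finite. For the operator $L$ this assumption
reads
\begin{equation}\label{gauge}
E_{x_0}\Big[\int_0^\infty\hat Z_t\,d\ell_t\Big]<\infty
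\quad\text{for some }x_0\in D .
\end{equation}
Here $\ell$ is the boundary local time of a reflecting diffusion, and $\hat Z$
is the multiplicative functional that represents the semigroup of $L$; both are
recalled in Section 2. Chen and Zhang \cite{CZ2} solved \eqref{problem} with
$F=0$ under this assumption. For the Dirichlet problem see \cite{CZ,Z}.

\medskip
The semilinear problem is the subject of the main theorem of Yang and Zhang
\cite[Theorem 6.3]{YZ}. It asserts that under \eqref{gauge} the problem has a
unique bounded continuous weak solution if $F$ is continuous in $y$ and
\[
(y_1-y_2)\big(F(x,y_1)-F(x,y_2)\big)\le-r_1(x)|y_1-y_2|^2,\qquad r_1\in L^p(D).
\]
Their proof removes $\hat B$ by an $h$-transform, constructs $L^1$ solutions of
backward stochastic differential equations (BSDEs) with infinite horizon, and
identifies these with solutions of linear problems. It relies on \cite{CZ2} and
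on two-sided heat kernel bounds for operators with singular coefficients. The
later extension \cite{YJZ} to nonlinear divergence terms also uses BSDEs.

\medskip
Our purpose is to prove this theorem directly. One point in its statement needs
care. No sign is imposed on $r_1$ in \cite{YZ}, and in that generality the
uniqueness assertion is false (Remark \ref{example}). The proof in \cite{YZ}
uses the finiteness of a gauge for $L-r_1$, which is automatic when $r_1\ge0$
but not otherwise. Theorem \ref{main} below gives existence with no monotonicity
assumption at all, and uniqueness whenever that gauge is finite at one point.
As in \cite[Theorem 6.3]{YZ}, $\hat B$ need not be small.

\medskip
The proof is short because we never estimate the gauge function $G$. One use of
the Markov property gives $S_1G<G<\infty$ almost everywhere, where $S_t$ is the
semigroup of $L$. Since $S_1$ is positive and compact, this inequality already
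implies a maximum principle, although we know nothing about the boundedness,
integrability or regularity of $G$.

The ingredients have familiar origins. Splitting the gauge at time $1$ is the
usual first step towards a gauge theorem \cite{H,YZ}. The principle that a
positive strict supersolution yields a maximum principle is classical; see
\cite{BNV}. Our truncation argument is modelled on the proof of
\cite[Theorem 8.1]{GT}, with $G$ in place of the constants and compactness in
place of the Sobolev inequality. That a compact positive operator is small on
sets of small measure is also well known; see \cite{DLZ}. Kato's inequality for
positive semigroups, and its proof, are due to Arendt \cite{A}.

\medskip
Section 2 establishes the maximum principle. Section 3 solves the linear
problem, and Section 4 contains the main theorem. No result proved in \cite{YZ}
is used, nor is the existence theorem of \cite{CZ2}.

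\section{The Gauge Function and a Maximum Principle}

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2(D)$. By \eqref{coeff} and the Sobolev inequality, $\cQ$ is continuous on
$H$, and $\cQ+\alpha(\cdot,\cdot)$ is coercive for large $\alpha$. Hence $L$
generates an analytic semigroup $S_t$ on $L^2(D)$. We use the following standard
properties of semigroups defined by forms \cite[Chapter 1]{O}.

\medskip\noindent
\textbf{(S)} For $t>0$, $S_t$ maps $L^2(D)$ boundedly into $H$, so it is compact
on $L^2(D)$ by Rellich's theorem. For $u,\varphi\in H$, the map
$s\mapsto S_s^*\varphi$ is continuous from $[0,\infty)$ to $H$, and
\begin{equation}\label{identity}
(u-S_tu,\varphi)=\int_0^t\cQ(u,S_s^*\varphi)\,ds .
\end{equation}

Next we recall the objects in \eqref{gauge}. Let $(X_t,P_x,\theta_t)$ be the
diffusion on $\bar D$ generated by $\frac12\nabla\cdot(A\nabla)$ with conormal
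reflection. Let $M$ be its martingale part and $\ell$ its boundary local time.
With $\rho_t$ denoting time reversal on $[0,t]$, put
\begin{align*}
\hat Z_t=\exp\Big\{&\int_0^t(A^{-1}B)(X_s)\cdot dM_s
+\Big(\int_0^t(A^{-1}\hat B)(X_s)\cdot dM_s\Big)\circ\rho_t\\
&-\frac12\int_0^t\big(A^{-1}(B-\hat B)\cdot(B-\hat B)\big)(X_s)\,ds
+\int_0^tQ(X_s)\,ds\Big\}.
\end{align*}
For \eqref{gauge} to have a meaning at a given point, the reversed integral is
taken, as in \cite{CZ,CZ2,YZ}, in the version that is a continuous additive
functional under every $P_x$. This version has the form
\[
v(X_t)-v(X_0)-\int_0^t(\nabla v+A^{-1}\hat B)(X_s)\cdot dM_s
\]
for a fixed continuous $v\in W^{1,2p}(D)$. Thus $\hat Z$ is continuous,
$0<\hat Z_t<\infty$, and
$\hat Z_{s+t}=\hat Z_s\cdot(\hat Z_t\circ\theta_s)$, $P_x$-a.s.\ for every $x$.
We need two further facts. The first is classical for diffusions with smooth
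coefficients \cite{SU}. The second is the Feynman--Kac--Girsanov formula of
\cite{LLZ,CFKZ}, which ties the hypothesis \eqref{gauge} to the operator $L$.

\medskip\noindent
\textbf{(P.1)} For every $x\in\bar D$, the law of $X_1$ under $P_x$ is
equivalent to Lebesgue measure on $D$, and $P_x(\ell_1>0)>0$.

\smallskip\noindent
\textbf{(P.2)} For $f\in L^2(D)$, $S_tf(x)=E_x[\hat Z_tf(X_t)]$ for a.e.\ $x$.
In particular, $S_t$ and $S_t^*$ preserve positivity.

\medskip
We use the formula in (P.2) to define $S_1f$ for every measurable $f\ge0$, with
values in $[0,\infty]$. By (P.1), it does not change when $f$ is altered on a
null set. Let $K_t$ be either $\ell_t$ or $t$, and set
\[
G(x)=E_x\Big[\int_0^\infty\hat Z_t\,dK_t\Big].
\]

\begin{lemma}\label{super}
If $G(x_0)<\infty$ for some $x_0\in D$, then $0\le S_1G<G<\infty$ a.e.
\end{lemma}

\begin{proof}
The Markov property at time $1$ gives, for every $x$,
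\[
G(x)=k(x)+E_x[\hat Z_1G(X_1)],\qquad
k(x):=E_x\Big[\int_0^1\hat Z_t\,dK_t\Big].
\]
Take $x=x_0$. Since $\hat Z_1>0$, we get $G(X_1)<\infty$, $P_{x_0}$-a.s., so
$G<\infty$ a.e.\ by (P.1). Also $k>0$, because $\hat Z>0$ and $P_x(K_1>0)>0$.
Therefore $S_1G=G-k<G$ a.e.
\end{proof}

\begin{lemma}[Maximum principle]\label{max}
Suppose $G(x_0)<\infty$ for some $x_0\in D$. If $0\le u\in H$ and
$\cQ(u,\varphi)\le0$ for all $0\le\varphi\in H$, then $u=0$.
\end{lemma}

\begin{proof}
All inequalities between functions are meant a.e. By \eqref{identity} and the
positivity of $S_s^*$, we have $u\le S_1u$. Suppose $u\ne0$, and put
$c=\esssup(u/G)\in(0,\infty]$. Then
\begin{equation}\label{strict}
u<cG .
\end{equation}
This is clear if $c=\infty$. If $c<\infty$, then
$u\le S_1u\le c\,S_1G<cG$ by Lemma \ref{super}.

Choose $0<c_j<c$ with $c_j\uparrow c$, and set $u_j=(u-c_jG)^+$. Then
$u_j\in L^2(D)$, and $u_j\neq0$ by the definition of $c$. From
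$u\le u_j+c_jG$ we obtain $u\le S_1u\le S_1u_j+c_jG$, and hence
\[
0\le u_j\le S_1u_j .
\]
So the unit vectors $e_j=u_j/\|u_j\|$ satisfy $\|S_1e_j\|\ge1$. But $e_j$
vanishes outside $\{u>c_jG\}$, and by \eqref{strict} these sets decrease to a
null set. Thus $e_j\to0$ weakly in $L^2(D)$. As $S_1$ is compact,
$\|S_1e_j\|\to0$, which is a contradiction.
\end{proof}

\begin{lemma}[Kato's inequality]\label{kato}
Let $w\in H$ and $f\in L^2(D)$ satisfy $\cQ(w,\varphi)=(f,\varphi)$ for all
$\varphi\in H$. Then, with $\sgn0=0$,
\[
\cQ(|w|,\varphi)\le(f\sgn w,\varphi)\qquad\text{for all }0\le\varphi\in H .
\]
\end{lemma}

\begin{proof}
The hypothesis says that $w$ is in the domain of $L$ and $Lw=-f$. Thus
$(w-S_tw)/t\to f$ in $L^2(D)$ as $t\downarrow0$. By positivity,
$(\sgn w)S_tw\le S_t|w|$, and so
\[
\frac1t\big(|w|-S_t|w|,\varphi\big)\le\frac1t\big((\sgn w)(w-S_tw),\varphi\big).
\]
Let $t\downarrow0$. Since $|w|\in H$, the left side tends to $\cQ(|w|,\varphi)$
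by (S).
\end{proof}

\section{Linear PDEs}

Put $m=2p$, so that $m>d$ and $m\ge2$. Denoting conjugate exponents by primes,
set
\[
\cX=W^{1,m}(D),\qquad \cY=\big(W^{1,m'}(D)\big)^* .
\]
We have $\cX\subset H\subset W^{1,m'}(D)$, and the embeddings
\begin{equation}\label{compact}
\cX\subset C(\bar D),\qquad L^p(D)\subset\cY
\end{equation}
are compact. The first is compact because $m>d$. The second is dual to
$W^{1,m'}(D)\subset L^{p'}(D)$, which is compact because
$\frac1{m'}-\frac1{p'}=\frac1{2p}<\frac1d$.

We quote one regularity result, the Calder\'on--Zygmund estimate for the Neumann
problem (see, for example, \cite[Theorem 2.8]{DK}). It involves only the smooth
matrix $A$ and the smooth domain $D$.

\medskip\noindent
\textbf{(R)} For $1<m<\infty$, the formula
$\langle\cL_0u,\varphi\rangle=\int_D(\frac12A\nabla u\cdot\nabla\varphi+u\varphi)\,dx$
defines an isomorphism $\cL_0:W^{1,m}(D)\to(W^{1,m'}(D))^*$.

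\begin{theorem}\label{linear}
Assume \eqref{gauge}. Then $\langle\cL u,\varphi\rangle=\cQ(u,\varphi)$ defines
an isomorphism $\cL:\cX\to\cY$.
\end{theorem}

\begin{proof}
We have
\[
\langle(\cL_0-\cL)u,\varphi\rangle
=\int_D\big(B\cdot\nabla u+(Q+1)u\big)\varphi\,dx
+\int_Du\hat B\cdot\nabla\varphi\,dx .
\]
By \eqref{coeff}, the map $u\mapsto B\cdot\nabla u+(Q+1)u$ is bounded from $\cX$
to $L^p(D)$, and $u\mapsto u\hat B$ is bounded from $C(\bar D)$ to
$L^m(D;\mathbb{R}^d)$. Hence $\cL_0-\cL:\cX\to\cY$ is compact by
\eqref{compact}. In view of (R) and the Fredholm alternative, it remains to show
that $\cL$ is injective. If $\cL u=0$, then $\cQ(u,\varphi)=0$ for all
$\varphi\in H$. Lemma \ref{kato} gives $\cQ(|u|,\varphi)\le0$ for
$0\le\varphi\in H$, and Lemma \ref{max} with $K=\ell$ gives $u=0$.
\end{proof}

\section{Semilinear PDEs with Singular Coefficients}

We use the notion of solution of \cite[Definition 5.1]{YZ}, including its sign
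convention for $\Phi$. Let $\sigma$ be the surface measure on $\partial D$.

\begin{definition}
A weak solution of \eqref{problem} is a bounded continuous function $u\in H$
such that, for every $\varphi\in C^\infty(\bar D)$,
\begin{equation}\label{weak}
\cQ(u,\varphi)=\int_DF(x,u(x))\varphi(x)\,dx
+\int_{\partial D}\Phi\varphi\,d\sigma .
\end{equation}
\end{definition}

By density, \eqref{weak} then holds for all $\varphi\in H$. Consider the
following conditions.

\medskip\noindent
\textbf{(F.1)} For each $x$, the map $y\mapsto F(x,y)$ is continuous.

\smallskip\noindent
\textbf{(F.2)} $(y_1-y_2)(F(x,y_1)-F(x,y_2))\le-r_1(x)|y_1-y_2|^2$ for all
$x,y_1,y_2$, where $r_1\in L^p(D)$.

\smallskip\noindent
\textbf{(F.3)} For some $x_1\in D$, and for either $K_t=\ell_t$ or $K_t=t$,
\[
E_{x_1}\Big[\int_0^\infty\hat Z_t\,e^{-\int_0^tr_1(X_s)ds}\,dK_t\Big]<\infty .
\]

\begin{theorem}\label{main}
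Let $F$ and $\Phi$ be bounded and measurable, and assume \eqref{gauge} and
{\rm(F.1)}. Then \eqref{problem} has a weak solution
$u\in W^{1,2p}(D)\subset C(\bar D)$. It is the only weak solution if
{\rm(F.2)} holds with $r_1\ge0$, and more generally if {\rm(F.2)} and
{\rm(F.3)} hold.
\end{theorem}

\begin{proof}
\emph{Existence.} By the trace theorem,
$\varphi\mapsto\int_{\partial D}\Phi\varphi\,d\sigma$ is an element $\mu$ of
$\cY$. Using Theorem \ref{linear}, define
\[
\Gamma:\cX\to\cX,\qquad \Gamma(u)=\cL^{-1}\big(F(\cdot,u)+\mu\big).
\]
The map $u\mapsto F(\cdot,u)$ from $\cX$ to $L^p(D)$ has bounded range, and it
is continuous by (F.1) and dominated convergence. By \eqref{compact}, $\Gamma$
is continuous and has relatively compact range. Schauder's theorem
\cite[Corollary 11.2]{GT} provides $u\in\cX$ with $\Gamma(u)=u$, and this
equation gives \eqref{weak}.

\smallskip
\emph{Uniqueness.} If $r_1\ge0$, then \eqref{gauge} implies (F.3). So assume
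(F.2) and (F.3). Let $u_1,u_2$ be weak solutions, and put $w=u_1-u_2$ and
$f=F(\cdot,u_1)-F(\cdot,u_2)$. Then $f$ is bounded,
$\cQ(w,\varphi)=(f,\varphi)$ for $\varphi\in H$, and $f\sgn w\le-r_1|w|$ by
(F.2). Lemma \ref{kato} yields
\[
\cQ(|w|,\varphi)+\int_Dr_1|w|\varphi\,dx\le0
\qquad\text{for all }0\le\varphi\in H .
\]
The left side is the form obtained on replacing $Q$ by $Q-r_1$. This replacement
preserves \eqref{coeff} and turns $\hat Z_t$ into
$\hat Z_te^{-\int_0^tr_1(X_s)ds}$. Thus (F.3) is the hypothesis of Lemma
\ref{max} for $L-r_1$, and we conclude that $w=0$.
\end{proof}

\begin{remark}\label{example}
Some restriction on $r_1$ is necessary. Take $A=I$, $B=\hat B=0$, $Q=-1$ and
$\Phi=0$. Then $\hat Z_t=e^{-t}$, and \eqref{gauge} holds because $E_x[\ell_t]$
grows at most linearly. The function
\[
F(x,y)=\max(-1,\min(y,1))
\]
is bounded and satisfies (F.1), and (F.2) with $r_1=-1$. Yet every constant in
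$[-1,1]$ is a weak solution. For this operator (F.3) holds for each constant
$r_1>-1$, so the threshold it gives is exact.

Condition (F.3) asks for nothing beyond what the original argument uses. Step
1(b) in the proof of \cite[Theorem 6.2]{YZ} requires
$\int_0^\infty\exp\{\int_0^t(q-h_1)(X_s)ds\}\,dt$ to have finite expectation for
the transformed diffusion, where $q$ is the transformed potential and $h_1=r_1$.
On undoing the Girsanov transform and the bounded $h$-transform, this becomes
(F.3) with $K_t=t$. It is inferred there from \eqref{gauge}. The inference is
valid for $r_1\ge0$ and fails in the example above.
\end{remark}

\begin{remark}
The existence proof also applies to a bounded measurable nonlinearity
$F(x,u,\nabla u)$ that is continuous in its last two arguments. Indeed,
convergence in $\cX$ implies a.e.\ convergence of the gradients along a
subsequence, so $u\mapsto F(\cdot,u,\nabla u)$ is still continuous from $\cX$ to
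$L^p(D)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} W. Arendt, Kato's inequality: a characterisation of generators of
positive semigroups, \emph{Proc. Roy. Irish Acad. Sect. A} 84 (1984), 155--174.

\bibitem{BNV} H. Berestycki, L. Nirenberg and S. R. S. Varadhan, The principal
eigenvalue and maximum principle for second-order elliptic operators in general
domains, \emph{Comm. Pure Appl. Math.} 47 (1994), 47--92.

\bibitem{CFKZ} Z.-Q. Chen, P. J. Fitzsimmons, K. Kuwae and T.-S. Zhang,
Perturbation of symmetric Markov processes, \emph{Probab. Theory Related Fields}
140 (2008), 239--275.

\bibitem{CZ} Z.-Q. Chen and T. Zhang, Time-reversal and elliptic boundary value
problems, \emph{Ann. Probab.} 37 (2009), 1008--1043.

\bibitem{CZ2} Z.-Q. Chen and T. Zhang, A probabilistic approach to mixed
boundary value problems for elliptic operators with singular coefficients,
\emph{Proc. Amer. Math. Soc.} 142 (2014), 2135--2149.

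\bibitem{DLZ} J.-F. Delmas, K. Lefki and P.-A. Zitt, Atoms and associated
spectral properties for positive operators on $L^p$, arXiv:2310.15616.

\bibitem{DK} H. Dong and D. Kim, Elliptic equations in divergence form with
partially BMO coefficients, \emph{Arch. Ration. Mech. Anal.} 196 (2010), 25--70.
Numbering as in arXiv:0810.4716.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{H} P. Hsu, Probabilistic approach to the Neumann problem,
\emph{Comm. Pure Appl. Math.} 38 (1985), 445--472.

\bibitem{LLZ} J. Lunt, T. J. Lyons and T. S. Zhang, Integrability of functionals
of Dirichlet processes, probabilistic representations of semigroups, and
estimates of heat kernels, \emph{J. Funct. Anal.} 153 (1998), 320--342.

\bibitem{O} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains},
Princeton University Press, 2005.

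\bibitem{SU} K. Sato and T. Ueno, Multi-dimensional diffusion and the Markov
process on the boundary, \emph{J. Math. Kyoto Univ.} 4 (1965), 529--605.

\bibitem{T} N. S. Trudinger, Linear elliptic operators with measurable
coefficients, \emph{Ann. Scuola Norm. Sup. Pisa} 27 (1973), 265--308.

\bibitem{YJZ} X. Yang and J. Zhang, The Neumann boundary problem for elliptic
partial differential equations with nonlinear divergence terms,
arXiv:1804.08469.

\bibitem{YZ} X. Yang and T. Zhang, Mixed boundary value problems of semilinear
elliptic PDEs and BSDEs with singular coefficients, arXiv:1112.3148. All
statements and numbers cited refer to the version of December 2011.

\bibitem{Z} T. Zhang, A probabilistic approach to Dirichlet problems of
semilinear elliptic PDEs with singular coefficients, \emph{Ann. Probab.} 39
(2011), 1502--1527.

\end{thebibliography}
\end{document}
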